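\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\title{Oriented $\vee$-systems without residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alkadhem and Feigin proved that a logarithmic vector potential solves the oriented associativity equations exactly when it comes from an oriented $\vee$-system. We give a short elementary proof. One implication is a single limit along a parabola, and the other is linear algebra at a fixed point. Their theorems on subsystems and restrictions then take a few lines each.
\end{abstract}

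\maketitle

\section{Introduction}

The WDVV equations ask that the third derivatives of a function define an associative product. Veselov \cite{Veselov} studied their solutions of the form
\[
\mathcal F(x)=\sum_{\alpha\in\A}\alpha(x)^2\log\alpha(x),
\]
where $\A$ is a finite set of covectors on $V\cong\mathbb C^N$. He reduced the equations to conditions on the intersections of $\A$ with two-dimensional subspaces of $V^*$, and called the resulting configurations $\vee$-systems. Their subsystems and restrictions were treated by Feigin and Veselov \cite{FV07,FV08}.

Losev and Manin \cite{LM} considered a version of the WDVV equations in which no metric appears. The unknown is a vector potential $f=(f^1,\dots,f^N)$, and the \emph{oriented associativity equations} read
\begin{equation}\label{OAE}
\sum_{m=1}^N\frac{\partial^2 f^i}{\partial x_j\partial x_m}\,
\frac{\partial^2 f^m}{\partial x_k\partial x_n}
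=
\sum_{m=1}^N\frac{\partial^2 f^i}{\partial x_k\partial x_m}\,
\frac{\partial^2 f^m}{\partial x_j\partial x_n},
\qquad 1\le i,j,k,n\le N.
\end{equation}
Alkadhem and Feigin \cite{AF} recently extended Veselov's theory to the potentials
\begin{equation}\label{potential}
f(x)=\sum_{\alpha\in\A}\alpha(x)\log\alpha(x)\,a_\alpha,\qquad a_\alpha\in V.
\end{equation}
Their main result \cite[Theorem 3.5]{AF} says that \eqref{potential} solves \eqref{OAE} if and only if the pairs $(\alpha,a_\alpha)$ form an \emph{oriented $\vee$-system}. Their proof replaces the equations by their residues along the hyperplanes $\alpha(x)=0$. It then separates the poles of each residue inside its hyperplane and extracts the two defining conditions one after the other.

There is another route, through flat logarithmic connections (cf.\ \cite[Remark 7.4]{AF}). Kohno's criterion \cite{Kohno} expresses flatness by commutation relations among the residues. For ordinary $\vee$-systems these relations were identified with the $\vee$-conditions by Arsie and Lorenzoni \cite{AL} and by Feigin and Veselov \cite{FV18}, and the identification carries over to the oriented case. This route moves the work into the criterion. Its usual proofs rest on the linear relations among logarithmic $2$-forms or on iterated residues; see \cite{Kohno}, \cite[Proposition 2.3]{CHL} and \cite{Shen}.

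Here we prove the theorem of Alkadhem and Feigin in full, without logarithmic forms, residues or separation of poles. We also do not need the fact, implicit in their reduction to residues, that a homogeneous rational function of negative degree without poles is zero. Equations \eqref{OAE} say that certain operators $C_u(x)$ and $C_v(x)$ commute. We move $x,u,v$ so that these two operators tend to the two operators in Kohno's relation, which must then commute as well. The converse is a dimension count at one point $x$. No earlier result is used.

The ingredients have precedents. Limits of commuting families of this shape along curves were studied by Vinberg \cite{Vinberg} and Shuvalov \cite{Shuvalov}, and for arrangements by Aguirre, Felder and Veselov \cite{AFV}. In those works commutativity is known and the aim is to describe the limits. We borrow one such limit to derive the relations themselves. In the converse, grouping terms by planes is standard, and the case of a single plane is well known (see \cite[Section 4.3]{NY}). Our contribution is the observation that these devices alone give a complete proof.

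The proof occupies Sections \ref{sec:equations} and \ref{sec:systems}. In Sections \ref{sec:subsystems} and \ref{sec:restrictions} we recover the closure theorems of \cite{AF}. For this we use commutation relations for nested subspaces, an idea taken from the work of Couwenberg, Heckman and Looijenga \cite{CHL} and of de Borbon and Panov \cite{dBP} on flat connections.

\section{Oriented associativity equations}\label{sec:equations}

Let $\A\subset V^*\setminus\{0\}$ be finite, and let $\Phi\colon\A\to V$, $\alpha\mapsto a_\alpha$, be a map. Denote by $V_\Sigma$ the set of points of $V$ at which no element of $\A$ vanishes. For $\alpha\in\A$ let $T_\alpha=\alpha\otimes a_\alpha$ be the operator $v\mapsto\alpha(v)a_\alpha$. For a subspace $U\subset V^*$, a vector $u\in V$ and a point $x\in V_\Sigma$ put
\[
T_U=\sum_{\alpha\in\A\cap U}T_\alpha,
\qquad
C_u(x)=\sum_{\alpha\in\A}\frac{\alpha(u)}{\alpha(x)}\,T_\alpha .
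\]
We write $U^\perp\subset V$ for the annihilator of $U$. A \emph{plane} is a two-dimensional subspace of $V^*$.

For any local choice of the logarithms, the potential \eqref{potential} satisfies
\[
\partial_u\partial_vf(x)=\sum_{\alpha\in\A}\frac{\alpha(u)\alpha(v)}{\alpha(x)}\,a_\alpha=C_u(x)v .
\]
Thus the two sides of \eqref{OAE} are the $(i,n)$ entries of $C_{e_j}C_{e_k}$ and $C_{e_k}C_{e_j}$ in the coordinate basis $e_1,\dots,e_N$. By bilinearity, equations \eqref{OAE} for this potential mean that
\begin{equation}\label{commute}
[C_u(x),C_v(x)]=0\qquad\text{for all }u,v\in V,\ x\in V_\Sigma .
\end{equation}

\section{Oriented $\vee$-systems}\label{sec:systems}

Call the pair $(\A,\Phi)$ \emph{reduced} if no two elements of $\A$ are proportional and no $a_\alpha$ is zero. This is the standing assumption of \cite[Section 3]{AF}.

\begin{definition}[{\cite[Definition 3.2]{AF}}]
A reduced pair $(\A,\Phi)$ is an \emph{oriented $\vee$-system} if, whenever $\pi$ is a plane and $\gamma\in\A\cap\pi$, there is $\lambda=\lambda_{\gamma,\pi}\in\mathbb C$ with
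\begin{equation}\label{vee}
\sum_{\beta\in\A\cap\pi}\gamma(a_\beta)\beta=\lambda\gamma,
\qquad
\sum_{\beta\in\A\cap\pi}\beta(a_\gamma)a_\beta=\lambda a_\gamma .
\end{equation}
\end{definition}

As for ordinary $\vee$-systems \cite{AL,FV18}, these conditions amount to a commutation relation.

\begin{lemma}\label{rankone}
Let $(\A,\Phi)$ be reduced, let $\pi$ be a plane and let $\gamma\in\A\cap\pi$. Then \eqref{vee} holds for some $\lambda$ if and only if $[T_\gamma,T_\pi]=0$.
\end{lemma}

\begin{proof}
Denote the two sums in \eqref{vee} by $\delta\in V^*$ and $b\in V$. Then
\[
T_\gamma T_\pi=\delta\otimes a_\gamma,\qquad T_\pi T_\gamma=\gamma\otimes b .
\]
Since $\gamma\ne0$ and $a_\gamma\ne0$, these tensors agree exactly when $\delta=\lambda\gamma$ and $b=\lambda a_\gamma$ for a common scalar $\lambda$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Theorem 3.5]{AF}}]\label{main}
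Let $(\A,\Phi)$ be reduced. Then \eqref{potential} is a solution of \eqref{OAE} if and only if $(\A,\Phi)$ is an oriented $\vee$-system.
\end{theorem}

\begin{proof}
By Lemma \ref{rankone}, we must show that \eqref{commute} is equivalent to
\begin{equation}\label{Kohno}
[T_\gamma,T_\pi]=0\qquad\text{for all planes $\pi$ and all }\gamma\in\A\cap\pi .
\end{equation}

Assume \eqref{commute}, and fix $\pi$ and $\gamma$. Choose $p\in\pi^\perp$, $q\in\ker\gamma$ and $r\in V$, each outside finitely many proper subspaces, so that for $\alpha\in\A$
\[
\alpha(p)=0\iff\alpha\in\pi,\qquad
\alpha(q)=0\iff\alpha=\gamma,\qquad
\alpha(r)\ne0 .
\]
Put
\[
x=p+tq+t^2r,\qquad v=tq+t^2r,\qquad u=t^2r .
\]
Then $x\in V_\Sigma$ for small $t\ne0$, and
\[
\lim_{t\to0}\left(\frac{\alpha(u)}{\alpha(x)},\frac{\alpha(v)}{\alpha(x)}\right)=
\begin{cases}
(1,1)&\text{if }\alpha=\gamma,\\
(0,1)&\text{if }\alpha\in\pi,\ \alpha\ne\gamma,\\
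(0,0)&\text{if }\alpha\notin\pi .
\end{cases}
\]
So the commuting operators $C_u(x)$ and $C_v(x)$ tend to $T_\gamma$ and $T_\pi$. This gives \eqref{Kohno}.

Conversely, assume \eqref{Kohno} and fix $x\in V_\Sigma$. Let $C^\pi_u$ be the part of the sum $C_u(x)$ with $\alpha\in\pi$. Two distinct elements of $\A$ lie in exactly one plane, and $[T_\alpha,T_\alpha]=0$. Hence
\begin{equation}\label{planes}
[C_u(x),C_v(x)]=\sum_\pi\,[C_u^\pi,C_v^\pi],
\end{equation}
where $\pi$ runs over the planes spanned by elements of $\A$. For such a plane, the linear map $w\mapsto C_w^\pi$ factors through the two-dimensional space $V/\pi^\perp$. The class of $x$ in this space is non-zero, so we may complete it to a basis by the class of a vector $y$. Then $C^\pi_u$ and $C^\pi_v$ are linear combinations of $C^\pi_x=T_\pi$ and $C^\pi_y$, which commute by \eqref{Kohno}. Thus every term on the right of \eqref{planes} is zero.
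\end{proof}

\begin{remark}
The proof that \eqref{commute} and \eqref{Kohno} are equivalent does not use the form of the operators $T_\alpha$. For arbitrary constant matrices $T_\alpha$ one has $\partial_uC_v=\partial_vC_u$, so the connection $\partial_u+\mu C_u$ has curvature $\mu^2[C_u,C_v]$. The same two paragraphs therefore prove Kohno's flatness criterion for linear arrangements.
\end{remark}

\section{Subsystems}\label{sec:subsystems}

The constructions below may produce pairs that are not reduced. Following \cite{AF}, two pairs are \emph{equivalent} if they are connected by the following moves and their inverses. One may delete a covector whose vector is zero. One may also merge covectors $c_1\beta$, $c_2\beta$ with vectors $a_1$, $a_2$ into the covector $\beta$ with vector $c_1a_1+c_2a_2$. Every pair is equivalent to a reduced one, and the moves do not change any of the operators $T_U$.

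Both closure theorems will follow from the next criterion (cf.\ \cite{CHL,dBP}).

\begin{lemma}\label{nested}
A reduced pair is an oriented $\vee$-system if and only if
\begin{equation}\label{flag}
[T_U,T_{U'}]=0\qquad\text{for all subspaces }U\subset U'\subset V^* .
\end{equation}
An arbitrary pair is equivalent to an oriented $\vee$-system if and only if \eqref{flag} holds.
\end{lemma}

\begin{proof}
Condition \eqref{flag} is invariant under equivalence, so it suffices to prove the first claim. Relations \eqref{Kohno} are the case $U=\mathbb C\gamma$, $U'=\pi$ of \eqref{flag}. Conversely, for $\gamma\in\A\cap U'$ we have
\[
T_{U'}=T_\gamma+\sum_\pi(T_\pi-T_\gamma),
\]
where $\pi$ runs over the planes spanned by $\gamma$ and another element of $\A\cap U'$. So \eqref{Kohno} implies $[T_\gamma,T_{U'}]=0$. Summing over $\gamma\in\A\cap U$ gives \eqref{flag}. Now apply Lemma \ref{rankone}.
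\end{proof}

From now on $(\A,\Phi)$ is an oriented $\vee$-system and $\B\subset\A$ is a \emph{subsystem}. This means that $\B=\A\cap W$, where $W$ is the span of $\B$. Put $L=W^\perp$, choose a decomposition $V=L\oplus M$, and write $v=v^L+v^M$ accordingly.

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{AF}}]
The subsystem $\B$, with the vectors $a_\beta$, is an oriented $\vee$-system in $V$. The covectors $\beta|_M$, $\beta\in\B$, with the vectors $a_\beta^M$, form a pair equivalent to an oriented $\vee$-system in $M$.
\end{theorem}

\begin{proof}
The first pair is reduced, and its operator attached to $U\subset V^*$ is $T_{U\cap W}$. For the second pair, restriction identifies $W$ with $M^*$. If $U\subset W$, then $T_U$ vanishes on $L$, and the operator attached to $U$ is the one induced by $T_U$ on $V/L\cong M$. In both cases \eqref{flag} is inherited from $(\A,\Phi)$, and Lemma \ref{nested} applies.
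\end{proof}

\section{Restrictions}\label{sec:restrictions}

Keep the notation of Section \ref{sec:subsystems}. The \emph{restriction} of $(\A,\Phi)$ to $L$ is given by
\[
\A_L=\{\alpha|_L:\alpha\in\A\setminus\B\},
\qquad
\Phi_L(\gamma)=\sum_{\alpha\in\A,\ \alpha|_L=\gamma}a_\alpha^L .
\]
In \cite{AF} it is studied through the limit of the associative product at points of $L$. Lemma \ref{nested} lets us work with constant operators instead.

\begin{theorem}[{\cite[Theorem 6.3]{AF}}]
Up to equivalence, the restriction $(\A_L,\Phi_L)$ is an oriented $\vee$-system in $L$.
\end{theorem}

\begin{proof}
Every subspace of $L^*=V^*/W$ has the form $U/W$ with $W\subset U\subset V^*$. The elements of $\B$ vanish on $L$, so the operator of $(\A_L,\Phi_L)$ attached to $U/W$ sends $v\in L$ to
\[
\sum_{\alpha\in(\A\setminus\B)\cap U}\alpha(v)\,a_\alpha^L=(T_Uv)^L .
\]
For each $\beta\in\B$ the operator $T_U$ commutes with $T_\beta$ by \eqref{flag}, and so it preserves $\ker T_\beta=\ker\beta$. Hence $T_U$ preserves $L=\bigcap_{\beta\in\B}\ker\beta$, and the operator attached to $U/W$ is simply $T_U|_L$. These restrictions inherit \eqref{flag}, and Lemma \ref{nested} completes the proof.
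\end{proof}

\end{document}
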